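\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\qE}{\mathsf{E}}
\newcommand{\qP}{\mathsf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lq}{L^q(\R^n)}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Nonsymmetric Zero Order Heat Equations]{Fractional Decay and Asymptotic Profiles for Nonsymmetric Zero Order Heat Equations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large time behavior of $\partial_t u=\int_{\R^n}J(x,y)[u(t,y)-u(t,x)]dy$ for bounded kernels with tails of order $|x-y|^{-(n+2\sigma)}$ and no symmetry. In general, solutions need not decay. We find their exact asymptotics when $J$ is a stationary random kernel with finite range of dependence and $n>4\sigma$, for disorder of any strength. If $\sigma<1$, the $L^q$ norm decays like $t^{-\frac{n}{2\sigma}(1-\frac1q)}$ and the profile solves a convolution equation. If $\sigma>1$, the profile is a travelling nondegenerate Gaussian. These are quenched local limit theorems for a random walk in random environment that is not assumed to be reversible, balanced, ballistic or perturbative.
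\end{abstract}

\maketitle

\section{Introduction.}

Let $J(x,y)$ be a nonnegative continuous function on $\R^n\times\R^n$. This paper is about the Cauchy problem
\begin{equation}\label{eq}
\partial_t u(t,x)=\int_{\R^n}J(x,y)[u(t,y)-u(t,x)]\,dy\quad\mbox{in }\R_+\times\R^n,
\end{equation}
with datum $u_0\in L^1(\R^n)\cap L^\infty(\R^n)$. The kernel is bounded and has polynomial tails: for some $\sigma,c_0,c_1>0$,
\begin{align}
J(x,y)&\le c_0(1+|x-y|)^{-(n+2\sigma)}\quad\mbox{for all }x,y,\tag{J1}\label{J1}\\
J(x,y)&\ge c_1|x-y|^{-(n+2\sigma)}\quad\mbox{for }|x-y|>1.\tag{J2}\label{J2}
\end{align}
We assume neither that $J(x,y)=J(y,x)$ nor that $J(x,x+z)$ is even in $z$.

We want to know how $u$ behaves as $t\to+\infty$. For convolution kernels, Fourier analysis gives the decay and the profile \cite{CCR}. For symmetric kernels, decay bounds follow from energy methods \cite{IR}. In this way Chasseigne, Felmer, Rossi and Topp \cite{CFRT} deduced from \eqref{J2}, for $\sigma<1$, the bound
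\begin{equation}\label{decay}
\|u(t)\|_{\Lq}\le Ct^{-\frac{n}{2\sigma}(1-\frac1q)},
\end{equation}
and they concluded that fractional behavior is produced by the tails of the kernel. Extensions appear in \cite{BdP,CM}. The second paper allows nonsymmetric kernels when an equilibrium comparable to a constant is known.

Without symmetry, the short jumps generate a drift. If $\sigma>1/2$, a drift acts faster than the tails at large scales, and it can prevent any decay (see the Appendix). So one should ask whether the tails still prevail in a disordered medium that is statistically the same everywhere. We let $J$ be random, denote by $\F(U)$ the $\sigma$-field generated by $\{J(x,y):x\in U,\ y\in\R^n\}$, and assume
\begin{gather}
\mbox{the law of }J(\cdot+z,\cdot+z)\mbox{ does not depend on }z\in\R^n,\tag{J3}\label{J3}\\
\F(U)\mbox{ and }\F(V)\mbox{ are independent if }\operatorname{dist}(U,V)\ge1.\tag{J4}\label{J4}
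\end{gather}
The length $1$ in \eqref{J2} and \eqref{J4} is a normalization. An example is any bounded kernel with bounded jumps that satisfies \eqref{J3} and \eqref{J4}, plus $\varepsilon(1+|x-y|)^{-(n+2\sigma)}$ with $\varepsilon>0$ arbitrarily small.

Large scale limits for nonsymmetric nonlocal operators are known for periodic coefficients \cite{PZ,KPZ,CCKW1}. In random media, the results we know of assume that the kernel is reversible \cite{KPZ,BCKW,BD,CGW} or balanced \cite{Sch,CCKW2}. For kernels without tails the question is that of random walk in random environment. There the central limit theorem is false for $n=1$ \cite{Si}. In higher dimensions it is known under additional assumptions: weak isotropic disorder \cite{BK,SZ}, ballisticity \cite{Sz,BZ,BCR}, divergence free drift (see \cite{To}), or sufficiently many coordinates that ignore the environment \cite{BSZ}. Even the directional zero--one law has been announced only recently \cite{OA}. For $\sigma<1$, a perturbative computation by Fogedby \cite{Fo} predicts that a weak random drift is irrelevant when $n>4\sigma-2$.

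Our main result needs no structure and no smallness of the disorder.

\begin{teo}\label{teo}
Let $0<\sigma<1$, $n>4\sigma$, and let $J$ satisfy \eqref{J1}--\eqref{J4}. There is a stationary random field $\rho>0$, with mean one and finite moments of all orders, with the following property. Let
$$\bar J(z)=\E[\rho(0)J(0,z)],$$
and let $\bar u$ solve \eqref{eq} with the kernel $\bar J(y-x)$ and any fixed datum of integral one. Then, for each $q\in[1,\infty)$ and each $u_0\in L^1(\R^n)\cap L^\infty(\R^n)$, almost surely $M=\int\rho\,u_0$ is finite and
\begin{equation}\label{main}
\lim_{t\to\infty}t^{\frac{n}{2\sigma}(1-\frac1q)}\|u(t)-M\bar u(t)\|_{\Lq}=0.
\end{equation}
Moreover, the lower and upper limits of $t^{\frac{n}{2\sigma}(1-\frac1q)}\|u(t)\|_{\Lq}$ lie between $|M|/C$ and $C|M|$, with $C$ deterministic and independent of $u_0$.
\end{teo}

When the tails are asymptotically radial, the profile is explicit.

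\begin{cor}\label{cor}
Assume in addition that $|z|^{n+2\sigma}J(0,z)$ almost surely has a limit as $|z|\to\infty$. Then, for some $A>0$, \eqref{main} holds with $\bar u(t,x)$ replaced by $G_t(x+m_t)$. Here $G$ is the fundamental solution of $\partial_tG=-A(-\Delta)^\sigma G$, and $m_t=t\int_{|z|<t^{1/(2\sigma)}}z\bar J(z)\,dz$.
\end{cor}

The method also covers tails with finite variance, which are too thin to change the classical rate.

\begin{teo}\label{gauss}
Let $\sigma>1$, $n>4\sigma$, and let $J$ satisfy \eqref{J1}--\eqref{J4}. There are a stationary field $\rho>0$ with mean one and finite moments of all orders, a vector $v$ and a positive definite matrix $\Sigma$ such that, for $q$, $u_0$ and $M$ as above, almost surely
$$\lim_{t\to\infty}t^{\frac n2(1-\frac1q)}\|u(t)-M\,G_t(\cdot+vt)\|_{\Lq}=0,$$
where $G_t$ is the centered Gaussian density with covariance $t\Sigma$. Moreover, for almost every $J$, the process $X$ with jump rates $J$ started at $0$ satisfies $(X_t-vt)/\sqrt t\to N(0,\Sigma)$ in law.
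\end{teo}

Both theorems follow from a pointwise estimate for the fundamental solution with an algebraic rate, Proposition~\ref{LLT}. In particular, for $n\ge5$, adding an arbitrarily small tail of finite variance to any finite range environment with bounded jumps yields a quenched central limit theorem.

The tails act by making the process forget its position. It is spread over a ball of radius $r$ in time $r^{2\sigma}$, and two paths started at random in that ball rarely meet before time $r^{n/2}$. The condition $n>4\sigma$ says that the first time is shorter than the second. It always holds if $n\ge4$ and $\sigma<1$. We do not claim that it is optimal. The cases $n\le4\sigma$ and $\sigma=1$, and kernels without tails, are not settled here.

\section{Basic Facts and Preliminaries.}

From now on $\alpha=2\sigma\ne2$ and $n>2\alpha$. We put
$$\gamma=\min\{\alpha,2\},\qquad R_t=t^{1/\gamma}.$$
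Constants $C,c$ may depend on the law of $J$. The letter $\epsilon$ denotes a positive number depending only on $n$ and $\sigma$, which may decrease from one statement to the next.

By \eqref{J1}, the operator $L$ on the right of \eqref{eq} is bounded on every $L^q$, so the unique solution is $u(t)=P_tu_0$ with $P_t=e^{tL}$. This is the semigroup of the process $X$ that jumps from $x$ to $dy$ at rate $J(x,y)dy$. We write $\qP_x,\qE_x$ for its law and expectation given $J$, and $\PP_x,\E_x$ for their averages over $J$. The total rate $\lambda(x)=\int J(x,y)dy$ lies between two positive constants. Splitting at the last jump gives
\begin{equation}\label{kernel}
\begin{gathered}
P_t(x,dy)=e^{-\lambda(x)t}\delta_x(dy)+p_t(x,y)dy,\\
p_t(\cdot,y)=\int_0^te^{-\lambda(y)s}P_{t-s}J(\cdot,y)\,ds.
\end{gathered}
\end{equation}

A function of $J$ and a point, or of $J$ and a path, is \emph{stationary} if it is invariant under their simultaneous translation. A function of $J$ and a path is \emph{local} if, for each path, it is $\F(U)$-measurable, where $U$ is the finite set of visited points. Let
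$$\rho_t(y)=e^{-\lambda(y)t}+\int p_t(x,y)\,dx.$$
Then $\int P_tg\,dx=\int\rho_tg\,dx$. For stationary $g$ we have $\E P_tg(0)=\E[\rho_t(0)g(0)]$, and in particular $\E\rho_t=1$.

We use the weights
$$W(x)=(1+|x|^2)^{-\frac{n+\alpha}2},\qquad w(x)=(1+|x|)^{-n-\frac\alpha2},\qquad w_\ell=\ell^{-n}w(\cdot/\ell).$$
They satisfy $w_\ell*w_{\ell'}\le Cw_{\ell+\ell'}$ and $w_\ell(x+h)\le Cw_\ell(x)$ for $|h|\le C\ell$, and the same holds for the dilates of $W$. With $\vartheta=\alpha/(4n+3\alpha)$,
\begin{equation}\label{interp}
\min\{\varepsilon,(1+|x|)^{-n-3\alpha/4}\}\le\varepsilon^\vartheta w(x)\quad\mbox{for all }\varepsilon>0.
\end{equation}

Put $b(x)=\int(y-x)J(x,y)dy$ if $\alpha>1$, and $b=0$ otherwise. Let $\tilde X_t=X_t-\int_0^tb(X_s)ds$. The following barrier estimate is proved in the Appendix.

\begin{lema}\label{barrier}
For every measurable kernel satisfying \eqref{J1}, every $\eta>0$ and every $\ell\ge\max\{1,R_t\}$,
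$$\qE_xW\big((\tilde X_t-y)/\ell\big)\le C_\eta\ell^\eta\,W\big((x-y)/\ell\big).$$
\end{lema}

Since $|X_t-\tilde X_t|\le Ct$, this and \eqref{kernel} give the crude deterministic bounds
\begin{equation}\label{crude}
p_t(x,y)\le C(1+t)^CW(x-y),\qquad\rho_t\le C(1+t)^C.
\end{equation}

Next we single out the jumps that spread the process. Fix a smooth even probability density $\mu$ supported in $\{1<|z|<2\}$, and put $\mu_r=r^{-n}\mu(\cdot/r)$ and $S_rg=\mu_r*g$. By \eqref{J2}, there is $c>0$ such that
$$\kappa\,\mu_r(y-x)\le J(x,y)\quad\mbox{for all }r\ge1,\qquad\mbox{where }\kappa=\kappa_r=cr^{-\alpha}.$$
To \emph{mark at scale $r$} means to mark each jump $x\to y$ with probability $\kappa\mu_r(y-x)/J(x,y)$. Marks occur at the constant rate $\kappa$, and a marked jump has law $\mu_r$. Let $Q_t$ be the semigroup of the process killed at the first mark. Then $Q_t\le P_t$ and $Q_t1=e^{-\kappa t}$. Splitting at the last mark gives
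\begin{equation}\label{duhamel}
P_t=Q_t+\kappa\int_0^tP_{t-\theta}S_rQ_\theta\,d\theta.
\end{equation}
As in \eqref{kernel}, $Q_t(x,dy)=e^{-\lambda(x)t}\delta_x(dy)+q_t(x,y)dy$. Since $\lambda\ge\kappa$, we have $q_t\le c_0te^{-\kappa t}$. Interpolating with \eqref{crude},
\begin{equation}\label{crudeQ}
q_t(x,y)\le C(1+t)^Ce^{-c\kappa t}w(x-y).
\end{equation}

Our estimates involve a large parameter $N$, equal to $t$ or $r$ according to the context. All times and scales are at most a fixed power of $N$. We borrow a notation from \cite{EKY}. For deterministic $h>0$, we write $Y\prec h$, or $Y=O_\prec(h)$, if
$$(\E|Y|^k)^{1/k}\le C_{k,\eta}N^\eta h\quad\mbox{for all }k\ge1\mbox{ and }\eta>0,$$
uniformly in the remaining parameters. If $Y$ depends on the path, the expectation includes the path. We call $Y$ \emph{negligible} if $Y\prec N^{-K}$ for every $K$.

Such bounds can be multiplied, integrated against deterministic measures, and passed through conditional expectations. Taking $k$ large, we see that they survive a maximum over $N^C$ variables, and that $Y\prec h$ implies
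\begin{equation}\label{split}
|Y|\mathbf 1_{\{|Y|>N^\eta h\}}\prec N^{-K}h\quad\mbox{for all }\eta,K>0.
\end{equation}

\begin{lema}\label{transfer}
{\rm(i)} If a stationary functional of the path is $\prec h$, so is the same functional of $X_{s+\cdot}$, for $s\le N^C$. In particular, $g(X_s)\prec h$ and $P_sg\prec h$ for every stationary field $g\prec h$.

{\rm(ii)} Let $m$ be a random positive measure bounded by a deterministic measure $\bar m$, and let $g(z)\prec h(z)$. If $\int h\,dm\prec h'$ and $\int h\,d\bar m\le N^Ch'$, then $\int g\,dm\prec h'$.
\end{lema}

\begin{proof}
By \eqref{crude}, $\E P_sg(0)\le CN^C\E g(0)$ for stationary $g\ge0$. By the Markov property, the shift therefore increases the $L^k$ norm by a factor at most $CN^{C/k}$. Taking $k$ large gives (i). For (ii), use \eqref{split} to write $|g|\le N^\eta h+g'$ with $g'\prec N^{-K}h$. Integrate the first term against $m$ and the second against $\bar m$.
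\end{proof}

We also use twice the following fact, proved in the Appendix. If $d:[0,\infty)\to\R$ is locally bounded and $0\le\beta<1$, then
\begin{equation}\label{additive}
\begin{gathered}
|d(t+s)-d(t)-d(s)|\le C(1+t+s)^\beta\ \mbox{ for all }t,s\ge0\\
\Longrightarrow\quad|d(t)-d_0t|\le C'(1+t)^\beta\ \mbox{ for some }d_0\in\R.
\end{gathered}
\end{equation}

The plan is as follows. In Section~3 we show that the drift accumulated in time $t$ differs from a linear function by only $O_\prec(t^{1/2})$. This makes Fourier analysis possible at low frequencies, which is done in Section~4. In Section~5 we pass from low frequencies to pointwise estimates.

\section{Concentration Estimates.}

The first lemma is the only place where \eqref{J4} is used. Bounding quenched fluctuations through intersections of several walks is an idea from the ballistic theory \cite{BS,BZ,BCR}.

\begin{lema}\label{conc}
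Let $1\le t\le r^{n/2}$, $0\le s\le t$ and $y\in\R^n$. Let $G$ be a local functional of the path on $[0,t]$ with $|G|\le1$, and put
$$I=\int\qE_x\big[G\,\mu_r(X_s-y)\big]dx.$$
Then $I-\E I\prec t\,r^{-n/2}$.
\end{lema}

\begin{proof}
Fix $\eta>0$. The number of jumps is dominated by a Poisson variable with mean $Ct$. Hence the paths with more than $tr^\eta$ jumps contribute to $I$ at most
$$C\int\min\{e^{-r^\eta/2},r^CW(x-y)\}dx,$$
which is negligible. So we may assume that $F=G\mu_r(X_s-y)$ vanishes on those paths. We have $|F|\le Cr^{-n}$ and, by \eqref{J3}, $\int\E_x|F|dx\le1$.

A path $\mathbf x$ is given by its successive positions $x_0,\dots,x_j$ and its jump times. Let $\nu$ be Lebesgue measure in these variables, summed over $j$. Then $I=\int\Pi F\,d\nu$, where
$$\Pi(\mathbf x)=\prod_{i=1}^jJ(x_{i-1},x_i)\,\exp\Big(-\int_0^t\lambda(\mathbf x_\tau)d\tau\Big)$$
is local. With $H=\Pi F-\E[\Pi F]$, we get
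$$\E(I-\E I)^{2k}=\int\E\prod_{i=1}^{2k}H(\mathbf x^i)\,d\nu(\mathbf x^1)\cdots d\nu(\mathbf x^{2k}).$$

Say that two paths, or a path and a set, \emph{touch} if their distance is at most $1$. By \eqref{J4}, the integrand vanishes if some path touches no other. Otherwise the paths form connected clusters with at least two members each. They can then be ordered so that at least $k$ of them touch an earlier one. Up to a factor $C_k$, we may fix the order and the set of paths that touch an earlier one.

Bound $|H|$ by $V=\Pi|F|+\E[\Pi|F|]$ and integrate out the last path. Let $U$ be the set of points visited by the earlier paths. It has at most $C_ktr^\eta$ elements, and the earlier factors are $\F(U)$-measurable. There are two cases.

If the last path does not touch $U$, its factor is independent of $\F(U)$, and it contributes at most $\int\E V\,d\nu\le2$.

If it touches $U$, its integral is at most
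$$Cr^{-n}\int\big[\qP_x(X\mbox{ touches }U)+\PP_x(X\mbox{ touches }U)\big]dx.$$
This quantity is also independent of $\F(U)$, because the probability of \emph{not} touching $U$ depends only on the rates at distance larger than $1$ from $U$. By \eqref{J3}, $\int\PP_x(X\mbox{ touches }U)dx$ is at most $|B_1|\,\#U$ times the mean number of visited points. So this case contributes at most $C_kr^\eta t^2r^{-n}$.

We repeat the step until no path is left. The second case occurs at least $k$ times, and $t^2r^{-n}\le1$. Therefore $\E(I-\E I)^{2k}\le C_kr^{2k\eta}(t^2r^{-n})^k$.
\end{proof}

A first consequence is that mass does not accumulate anywhere, even at times far beyond $r^{n/2}$.

\begin{prop}\label{density}
{\rm(a)} For every $K$, we have $S_r\rho_t-1\prec r^{-\epsilon}$ for $0\le t\le r^K$.

{\rm(b)} For every $K$, we have $\rho_t\prec1$ for $0\le t\le N^K$. If also $t\ge1$, then $\PP(\rho_t(0)<N^{-\eta})$ is negligible for each $\eta>0$.
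\end{prop}

\begin{proof}
Choose $\delta>0$ such that $\epsilon=n/2-\alpha(1+3\delta)>0$. Put $r'=r^{1+\delta}$, $T=r^{\alpha(1+2\delta)}$ and $g=\mu_r(\cdot-y)$, so that $S_r\rho_t(y)=\int P_tg\,dx$. For $t\le T$, (a) follows from Lemma~\ref{conc} with $G=1$.

Assume (a) for some $K$ and all $r$. We prove it for $K(1+\delta)$. Let $T<t\le(r')^K$ and mark at scale $r'$, so that $\kappa T=cr^{\alpha\delta}$. By \eqref{duhamel}, \eqref{crude} and \eqref{crudeQ}, up to a negligible error,
$$S_r\rho_t(y)=\kappa\int_0^T\!\!\int(S_{r'}\rho_{t-\theta})\,Q_\theta g\,dx\,d\theta.$$
The conditional probability, given the path, of having no mark in $[0,\theta]$ is a local functional. Hence Lemma~\ref{conc} gives $\int Q_\theta g\,dx=e^{-\kappa\theta}+O_\prec(Tr^{-n/2})$. By assumption, $S_{r'}\rho_{t-\theta}=1+O_\prec(r^{-\epsilon})$. By Lemma~\ref{transfer}(ii), the inner integral is
$$e^{-\kappa\theta}\big(1+O_\prec(r^{-\epsilon})\big)+O_\prec(Tr^{-n/2}).$$
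Since $\kappa T^2r^{-n/2}=cr^{-\epsilon}$, this proves (a).

For (b), we obtain from \eqref{kernel} that
$$\rho_t(y)=e^{-\lambda(y)t}+\int_0^te^{-\lambda(y)s}\int\rho_{t-s}(x)J(x,y)\,dx\,ds.$$
Take $r=N^a$ with $a>0$. We have $\kappa_r\mu_r(x-y)\le J(x,y)\le Cr^nS_rw_r(x-y)$. With (a), the upper bound gives $\rho_t\prec r^n$. The lower bound gives $\rho_t\ge cr^{-\alpha}(1+O_\prec(r^{-\epsilon}))$ for $t\ge1$. Since $a$ is arbitrary, (b) follows.
\end{proof}

The next lemma removes the average over the starting point. Fix exponents $a$ and $a'$ with
$$2/n<a,\qquad a\alpha<a'<1.$$
This is possible because $n>2\alpha$.

\begin{lema}\label{decouple}
Let $\Phi$ be a stationary local functional of the path on $[0,t]$, and let $\Phi^s$ be the same functional of $X_{s+\cdot}$. Put $T=t^{a'}$. Assume that, for some $p>1$,
$$\qE_0|\Phi|^p\prec h^p,\qquad\qE_0\sup_{s\le T}|\Phi^s-\Phi|\prec h\,(T/t)^{1/2}.$$
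Then $\qE_0\Phi-\E_0\Phi\prec ht^{-\epsilon}$, where $\epsilon>0$ depends only on $n$, $\sigma$ and $p$.
\end{lema}

\begin{proof}
Put $r=t^a$, $\delta=(an/2-1)/2$ and $\varphi(x)=\qE_x\Phi$. The part of $\Phi$ where $|\Phi|>ht^\delta$ contributes $O_\prec(ht^{-(p-1)\delta})$ to $\varphi$. We apply Lemma~\ref{conc} with $s=0$ to the other part, and obtain
$$S_r\varphi-\E_0\Phi\prec ht^{-(p-1)\delta}+ht^{-\delta}.$$
Mark at scale $r$, and let $\theta$ be the time of the first mark. The probability $\qP_0(\theta>T)=e^{-\kappa T}$ is negligible. By the hypotheses, H\"older's inequality and the strong Markov property,
$$\varphi(0)+O_\prec\big(h(T/t)^{1/2}\big)=\qE_0[\Phi^\theta;\theta\le T]=\kappa\int_0^TQ_sS_r\varphi(0)\,ds.$$
The measure $\kappa\int_0^TQ_s(0,\cdot)ds$ has mass $1-e^{-\kappa T}$. We conclude with Lemma~\ref{transfer}(ii) and \eqref{crude}.
\end{proof}

The gain in this lemma is relative to the size of $\Phi$, so it can be iterated. This gives the key estimate.

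\begin{prop}\label{key}
Let $f$ be a stationary field such that $|f|\le1$ and $f(0)$ is $\F(\{0\})$-measurable. Put $A_t=\int_0^tf(X_s)ds$ and $D_t(x)=\qE_xA_t$. Then the limit
\begin{equation}\label{mean}
\bar f=\lim_{t\to\infty}\frac1t\int_0^t\E[\rho_s(0)f(0)]\,ds
\end{equation}
exists and, uniformly in $f$,
$$A_t-t\bar f\prec t^{1/2},\qquad D_t-t\bar f\prec t^{1/2-\epsilon}.$$
\end{prop}

\begin{proof}
Suppose that $A_t\prec t^\beta$ for some $\beta\in[1/2,1]$. This is true for $\beta=1$. Taking a maximum over integer times, we get $\sup_{s\le T}|A_s|\prec T^\beta$. By Lemma~\ref{transfer}(i), also $\sup_{s\le T}|A_{t+s}-A_t|\prec T^\beta$. So Lemma~\ref{decouple} applies to $\Phi=A_t$ with $h=t^\beta$ and $p=2$. Writing $d(t)=\E D_t$, we obtain
$$D_t-d(t)\prec t^{\beta-\epsilon},$$
with $\epsilon<1/2$ independent of $\beta$. Since $D_{t+s}=D_t+P_tD_s$,
$$d(t+s)-d(t)-d(s)=\E P_t\big(D_s-d(s)\big)(0)\prec(t+s)^{\beta-\epsilon}.$$
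By \eqref{additive}, $d(t)=d_0t+O_\prec(t^{\beta-\epsilon})$. If $\beta=1$, then $d_0$ is the limit \eqref{mean}, and we subtract it from $f$ once and for all. If $\beta<1$, then necessarily $d_0=0$. In both cases
\begin{equation}\label{Dgain}
D_t\prec t^{\beta-\epsilon}.
\end{equation}

We return from $D_t$ to $A_t$ by a dyadic martingale decomposition, as in \cite{PUW}. Write $t=2^mt_0$ with $t_0\in[1,2)$, and put
$$t_j=2^jt_0,\qquad\Theta_j=\sum_{0\le i<2^{m-j}}D_{t_j}(X_{it_j}).$$
Then $\Theta_m=D_t(X_0)$, and $A_t-\Theta_0$ is a sum of $2^m$ bounded martingale differences. Moreover,
$$\Theta_j-\Theta_{j+1}=\sum_{0\le i<2^{m-j-1}}\big[D_{t_j}(X_{(2i+1)t_j})-P_{t_j}D_{t_j}(X_{2it_j})\big]$$
is a sum of martingale differences. Each of them is $\prec t_j^{\beta-\epsilon}$, by \eqref{Dgain} and Lemma~\ref{transfer}(i). Burkholder's inequality gives $\Theta_j-\Theta_{j+1}\prec(t/t_j)^{1/2}t_j^{\beta-\epsilon}$. Summing over $j$,
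$$A_t\prec t^{\max\{\beta-\epsilon,1/2\}}.$$
After finitely many repetitions we reach $\beta=1/2$, and then \eqref{Dgain} is the second claim.
\end{proof}

\section{Fourier Estimates.}

We now identify the effective equation. Using the averages \eqref{mean}, put $v=\bar b$, and let $\bar J(z)$ be the average of the field $x\mapsto J(x,x+z)$. We will see in Section~5 that this agrees with the definition in Theorem~\ref{teo}. The kernel $\bar J(y-x)$ inherits \eqref{J1} and \eqref{J2}, and by dominated convergence $v=\int z\bar J(z)dz$ when $\alpha>1$.

For $\alpha<2$ we define the effective symbol
$$\Psi(\xi)=\int(e^{i\xi\cdot z}-1)\bar J(z)\,dz+c_1\int_{|z|\le1}\frac{\cos(\xi\cdot z)-1}{|z|^{n+\alpha}}\,dz.$$
The second term is $O(|\xi|^2)$, and it is added only to make the heat kernel smooth. For $\alpha>2$ we define
$$\Psi(\xi)=iv\cdot\xi-\tfrac12\,\xi\cdot\Sigma\xi,$$
with $\Sigma$ given by the next lemma.

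\begin{lema}\label{sigma}
Let $\alpha>2$ and fix $2<p<\min\{\alpha,3\}$. Put $Y_t=X_t-X_0-vt$, $D_t(x)=\qE_xY_t$ and $V_t(x)=\qE_x[Y_t\otimes Y_t]$. There is a positive definite matrix $\Sigma$ such that
$$\qE_x\sup_{s\le t}|Y_s|^p\prec t^{p/2},\qquad D_t\prec t^{1/2-\epsilon},\qquad V_t-t\Sigma\prec t^{1-\epsilon}.$$
\end{lema}

\begin{proof}
We have $Y_t=(\tilde X_t-X_0)+\int_0^t(b(X_s)-v)ds$. The first term is a martingale. By \eqref{J1} and the Burkholder--Rosenthal inequality, its maximum on $[0,t]$ has $p$-th moment at most $Ct^{p/2}$. Proposition~\ref{key} then gives the first two claims.

Let $\Phi=Y_t\otimes Y_t$. Shifting the path by $s$ changes $Y_t$ by $(Y_{t+s}-Y_t)-Y_s$. By the first claim, Lemma~\ref{transfer}(i) and the Cauchy--Schwarz inequality, $\qE_0\sup_{s\le T}|\Phi^s-\Phi|\prec(tT)^{1/2}$. So Lemma~\ref{decouple}, with $h=t$ and exponent $p/2$, gives $V_t-\E V_t\prec t^{1-\epsilon}$. Next,
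$$V_{t+s}(0)=V_t(0)+P_tV_s(0)+\qE_0\big[Y_t\otimes D_s(X_t)+D_s(X_t)\otimes Y_t\big],$$
and the last term is $\prec(t+s)^{1-\epsilon}$. Hence \eqref{additive} applies to $\E V_t$, which proves the third claim for some matrix $\Sigma$.

It remains to show that $e\cdot\Sigma e>0$ for each unit vector $e$. The martingale $e\cdot(X_s+D_{t-s}(X_s)+v(t-s))$, $0\le s\le t$, ends at $e\cdot X_t$. Computing its variance gives
$$e\cdot V_t(0)e\ge\int_0^tP_s\Xi_{t-s}(0)\,ds,$$
where
$$\Xi_\tau(x)=\int J(x,x+z)\big(e\cdot[z+D_\tau(x+z)-D_\tau(x)]\big)^2dz.$$
The field $\Xi_\tau$ is stationary and bounded by $C(1+\tau)^2$. Since $D_\tau(z)-D_\tau(0)$ has mean zero, \eqref{J2} and Jensen's inequality give $\E\,\Xi_\tau\ge c$. By Proposition~\ref{density}(b), for $1\le s\le t$ and large $t$,
$$\E P_s\Xi_{t-s}(0)=\E[\rho_s\Xi_{t-s}]\ge t^{-\eta}\big(c-Ct^2\,\PP(\rho_s(0)<t^{-\eta})\big)\ge\tfrac c2\,t^{-\eta}.$$
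Thus $\E[e\cdot V_te]\ge ct^{1-\eta}$ for every $\eta>0$ and large $t$. By the third claim, this excludes $e\cdot\Sigma e=0$.
\end{proof}

\begin{prop}\label{fourier}
Let $\phi_\tau(x,\xi)=\qE_xe^{i\xi\cdot(X_\tau-x)}$. There is $\epsilon_0>0$ such that
$$\phi_\tau(x,\xi)-e^{\tau\Psi(\xi)}\prec t^{-\epsilon_0}\qquad\mbox{for }0\le\tau\le t\mbox{ and }|\xi|\le t^{\epsilon_0}/R_t.$$
\end{prop}

\begin{proof}
Let $m$ be a positive integer and $s=\tau/m$. The Markov property gives
$$\phi_{(j+1)s}(0,\xi)=e^{s\Psi(\xi)}\phi_{js}(0,\xi)+\qE_0\big[e^{i\xi\cdot X_{js}}\big(\phi_s(X_{js},\xi)-e^{s\Psi(\xi)}\big)\big].$$
Since $|e^{s\Psi}|\le1$, Lemma~\ref{transfer}(i) shows that the error at time $\tau$ is $\prec m$ times a bound for the error at time $s$. Let $|\xi|\le t^\delta/R_t$, with $\delta>0$ small.

\smallskip\noindent\emph{Case $\alpha<2$.} Take $m=\lceil t^{\alpha\delta}\rceil$, so that $s|\xi|^\alpha\le1$. Put
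$$\psi(x)=\int(e^{i\xi\cdot z}-1)J(x,x+z)\,dz,\qquad B_s=\int_0^s(\psi(X_{s'})-\bar\psi)\,ds'.$$
The average $\bar\psi$ is the first term of $\Psi(\xi)$. The exponential martingale gives $\qE_0[e^{i\xi\cdot X_s}e^{-B_s}]=e^{s\bar\psi}$. Since $|\mathrm{Re}\,\psi|\le C|\xi|^\alpha$, we have $|\mathrm{Re}\,B_s|\le C$, and hence
$$|\phi_s(0,\xi)-e^{s\bar\psi}|\le C\,\qE_0|B_s|.$$
Fix $\beta$ with $\alpha/2<\beta<\min\{\alpha,1\}$. Then $|\psi|\le C|\xi|^\beta$, so Proposition~\ref{key} gives $B_s\prec|\xi|^\beta t^{1/2}$. Including the second term of $\Psi$, the error at time $\tau$ is
$$\prec t^{(\alpha+1)\delta+1/2-\beta/\alpha}+t^{2\delta+1-2/\alpha}.$$

\smallskip\noindent\emph{Case $\alpha>2$.} Take $m=\lceil t^{\epsilon/2}\rceil$, with $\epsilon$ from Lemma~\ref{sigma}. By that lemma and Taylor's formula, the error at time $s$ is
$$\prec|\xi|t^{1/2-\epsilon}+|\xi|^2t^{1-\epsilon}+\big(|\xi|^2t^{1-\epsilon/2}\big)^{p/2}.$$
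So the error at time $\tau$ is $\prec t^{2\delta-\epsilon/2}+t^{p\delta-(p-2)\epsilon/4}$.

\smallskip
In both cases the exponents are negative for small $\delta$.
\end{proof}

\section{Proof of Theorems~\ref{teo} and~\ref{gauss}.}

Let $\Gamma_t$ be the probability density with characteristic function $e^{t\Psi}$, and put $\bar P_tg(x)=\int\Gamma_t(y-x)g(y)dy$. In this section $\beta=\min\{1,\alpha/2\}$. The definition of $\Psi$ gives
\begin{equation}\label{symbol}
c|\xi|^\gamma\le-\mathrm{Re}\,\Psi(\xi)\le C|\xi|^\gamma,\qquad|\Psi(\xi)|\le C(|\xi|^\beta+|\xi|^2).
\end{equation}

\begin{lema}\label{Gamma}
Let $t\ge1$ and $R=R_t$. Then:

{\rm(i)} $\Gamma_t(z)\prec R^{-n}W((z-vt)/R)$;

{\rm(ii)} if $|h|\le2R$ and $0\le s\le R^\beta$, then
$$\Gamma_{t+s}(z+h)-\Gamma_t(z)\prec\big(|h|R^{-1}+sR^{-\beta}\big)^\vartheta w_R(z-vt);$$

{\rm(iii)} $cR^{-n(1-1/q)}\le\|\Gamma_t\|_{\Lq}\le CR^{-n(1-1/q)}$ for $1\le q\le\infty$.
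\end{lema}

\begin{proof}
For $\alpha>2$, (i) is immediate. For $\alpha<2$, $\Gamma_t$ is the convolution of two laws. The first is a radial $\alpha$-stable density, which is bounded by $CR^{-n}W(\cdot/R)$ \cite{BG}. The second is the law at time $t$ of the process with convolution kernel $\bar J(z)-c_1|z|^{-n-\alpha}\mathbf 1_{\{|z|>1\}}\ge0$. For this kernel $b=v$, so (i) follows from Lemma~\ref{barrier}.

By Fourier inversion and \eqref{symbol}, the difference in (ii) is at most $CR^{-n}(|h|R^{-1}+sR^{-\beta})$. Combining this with (i) through \eqref{interp} gives (ii). Finally, \eqref{symbol} gives $\|\Gamma_t\|_{L^\infty}\le CR^{-n}$ and $\|\Gamma_t\|_{L^2}^2\ge cR^{-n}$. Since $\|\Gamma_t\|_{L^1}=1$, (iii) follows by interpolation.
\end{proof}

Proposition~\ref{fourier} only sees data that are smooth on a scale close to $R_t$. We remove this restriction by going through finitely many intermediate scales.

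\begin{lema}\label{chain}
There is $\epsilon>0$ such that, for every $K$,
$$(P_\tau-\bar P_\tau)\mu_r(x)\prec r^{-\epsilon}\,w_{r+R_\tau}(x+v\tau)\qquad\mbox{for }1\le R_\tau\le r^K.$$
\end{lema}

\begin{proof}
Define $\delta$ by $(n+\alpha/2+1)\delta=\gamma\epsilon_0\vartheta$, and put $\epsilon=\delta\vartheta/2$.

\smallskip\noindent\emph{Step 1: $R_\tau\le\ell:=2r^{1+\delta}$.} By Fourier inversion,
$$(P_\tau-\bar P_\tau)\mu_r(x)=(2\pi)^{-n}\int\hat\mu(r\xi)e^{i\xi\cdot x}\big(\phi_\tau(x,\xi)-e^{\tau\Psi(\xi)}\big)d\xi.$$
We use Proposition~\ref{fourier} with $t=\ell^\gamma$. Outside its range of frequencies we have $r|\xi|\ge\frac12r^{\gamma\epsilon_0-\delta}$, and that region is negligible because $\hat\mu$ decays rapidly. So the difference is $\prec r^{-n-\gamma\epsilon_0}$.

We also need decay in $x$. We have $\mu_r\le Cr^{-n}W(\cdot/\ell)$ and $X_\tau=\tilde X_\tau+v\tau+A_\tau$, where $A_\tau=\int_0^\tau(b(X_s)-v)ds$. Hence
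$$P_\tau\mu_r(x)\le Cr^{-n}\,\qE_x\Big[W\Big(\frac{\tilde X_\tau+v\tau}{\ell}\Big)\Big(1+\frac{|A_\tau|}\ell\Big)^{n+\alpha}\Big].$$
Proposition~\ref{key} gives $A_\tau\prec\tau^{1/2}\le\ell$. Apply H\"older's inequality with exponent $(n+\alpha)/(n+3\alpha/4)$ on the first factor, and use $W\le1$ and Lemma~\ref{barrier}. The result is
$$P_\tau\mu_r(x)\prec r^{-n}\big(1+|x+v\tau|/\ell\big)^{-n-3\alpha/4}.$$
By Lemma~\ref{Gamma}(i), $\bar P_\tau\mu_r$ satisfies the same bound. Now \eqref{interp} gives
$$(P_\tau-\bar P_\tau)\mu_r(x)\prec r^{-n-\gamma\epsilon_0\vartheta}\,w\big((x+v\tau)/\ell\big)\le Cr^{-\delta}w_{r+R_\tau}(x+v\tau).$$

\smallskip\noindent\emph{Step 2: induction.} Assume the lemma for some $K$ and all $r$. By stationarity, it also holds for the translates of $\mu_r$. We prove it for $K(1+\delta/2)$.

Put $r'=r^{1+\delta/2}$ and define $s$ by $R_s=r^{1+\delta}$. By Step 1 we may assume $2R_s<R_\tau\le(r')^K$, and then $\tau'=\tau-s$ is comparable to $\tau$. Let
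$$g=\bar P_s\mu_r,\qquad h=w_{R_s}(\cdot+vs),\qquad h'=w_{R_\tau}(\cdot+v\tau).$$
Lemma~\ref{Gamma} gives $g\prec h$ and $g-S_{r'}g\prec r^{-\epsilon}h$. Together with Step 1, this shows that
$$P_s\mu_r=S_{r'}g+e_1,\qquad\bar P_s\mu_r=S_{r'}g+e_2,\qquad e_1,e_2\prec r^{-\epsilon}h.$$
Therefore
$$(P_\tau-\bar P_\tau)\mu_r=(P_{\tau'}-\bar P_{\tau'})S_{r'}g+P_{\tau'}e_1-\bar P_{\tau'}e_2.$$

The function $S_{r'}g$ is a deterministic superposition of translates of $\mu_{r'}$. By the induction hypothesis at scale $r'$ and the convolution property of $w$, the first term is $\prec r^{-\epsilon}h'$. Lemma~\ref{Gamma}(i) gives $\bar P_{\tau'}h\prec h'$, which takes care of the third term. Since $h\le CS_{r'}h$, the induction hypothesis also gives $P_{\tau'}h\prec h'$. By Lemma~\ref{transfer}(ii) and \eqref{crude}, $P_{\tau'}e_1\prec r^{-\epsilon}h'$.
\end{proof}

We can now prove the local limit theorem.

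\begin{prop}\label{LLT}
The fields $\rho_t$ converge in every $L^k(\PP)$, $k<\infty$, to a stationary field $\rho>0$ with mean one. For some $\epsilon>0$, uniformly in $x,y\in\R^n$,
$$p_t(x,y)-\rho(y)\Gamma_t(y-x)\prec t^{-\epsilon}\,w_{R_t}(y-x-vt).$$
\end{prop}

\begin{proof}
Let $\epsilon$ be the exponent of Lemma~\ref{chain}, and let $a>0$ be small. Consider $r^{1/a}\le t\le2r^{1/a}$, and put
$$R=R_t,\qquad T=r^{\alpha+\epsilon/2},\qquad\omega=w_R(y-x-vt).$$
Mark at scale $r$, so that $\kappa T=cr^{\epsilon/2}$. Let $H_\theta(z)=P_{t-\theta}[\mu_r(\cdot-z)](x)$, and let $Q_\theta^*$ be the adjoint of $Q_\theta$. Then \eqref{duhamel} reads
$$p_t(x,y)=q_t(x,y)+\kappa\int_0^tQ_\theta^*H_\theta(y)\,d\theta.$$
We have $w(y-x)\le Ct^C\omega$. So, by \eqref{crude} and \eqref{crudeQ}, the first term and the integral over $\theta>T$ are negligible multiples of $\omega$.

Let $\theta\le T$. If $a$ is small, then $r\le R^{1/2}$, $T\le R^{\beta/2}$ and $R^{-\vartheta\beta/2}\le r^{-\epsilon}$. Lemmas~\ref{Gamma} and~\ref{chain} then give
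\begin{align*}
H_\theta(z)-\Gamma_t(y-x)&\prec r^{-\epsilon}\omega&&\mbox{if }|z-y|\le R^{1/2},\\
H_\theta(z)-\Gamma_t(y-x)&\prec w_R(z-x-vt)+\omega&&\mbox{for all }z.
\end{align*}
We apply $Q_\theta^*$ to this difference. By Proposition~\ref{density}(b), $Q_\theta^*1\le\rho_\theta\prec1$. So, by Lemma~\ref{transfer}(ii), the first region contributes $O_\prec(r^{-\epsilon}\omega)$. Outside that region, \eqref{crude} gives
$$q_\theta(z,y)\le CT^CR^{-\alpha/2}w_{R^{1/2}}(z-y).$$
The contribution is thus $O_\prec(T^CR^{-\alpha/2}\omega)$, which is $O_\prec(r^{-\epsilon}\omega)$ for small $a$. With $\rho^{(r)}=\kappa\int_0^TQ_\theta^*1\,d\theta$, we have shown that
\begin{equation}\label{almost}
p_t(x,y)-\rho^{(r)}(y)\Gamma_t(y-x)\prec r^{-\epsilon/2}\omega.
\end{equation}

Integrating in $x$ gives $\rho_t-\rho^{(r)}\prec r^{-\epsilon/2}$ for all $t\in[r^{1/a},2r^{1/a}]$. Summing over dyadic times, we see that $\rho_t$ converges in every $L^k(\PP)$ to a stationary field $\rho$, with $\rho_t-\rho\prec t^{-a\epsilon/2}$. So we may replace $\rho^{(r)}$ by $\rho$ in \eqref{almost}. Clearly $\E\rho=1$. For $0<\eta<a\epsilon/2$, Proposition~\ref{density}(b) gives
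$$\PP(\rho(0)=0)\le\PP(\rho_t(0)<t^{-\eta})+\PP(|\rho_t(0)-\rho(0)|\ge t^{-\eta})\to0.\qedhere$$
\end{proof}

In particular, the average \eqref{mean} equals $\E[\rho(0)f(0)]$, so the two definitions of $\bar J$ agree.

\medskip\noindent
{\bf Proof of Theorems~\ref{teo} and~\ref{gauss}.}
Put $k_t=R_t^{n(1-1/q)}$ and
$$e_t(y)=\|p_t(\cdot,y)-\rho(y)\Gamma_t(y-\cdot)\|_{\Lq}.$$
Proposition~\ref{LLT} and Minkowski's inequality give $k_te_t(y)\prec t^{-\epsilon}$.

We have $\partial_tp_t(\cdot,y)=Lp_t(\cdot,y)+e^{-\lambda(y)t}J(\cdot,y)$. By \eqref{crude} and Lemma~\ref{Gamma}(ii), it follows that
$$|e_{t+s}(y)-e_t(y)|\le C(1+\rho(y))\,t^Cs^\vartheta\quad\mbox{for }0\le s\le1\le t.$$
A maximum over a grid with polynomially many points gives $\sup_{N\le t\le2N}k_te_t(y)\prec N^{-\epsilon}$. Hence the stationary field
$$\mathcal C(y)=\sup_{t\ge1}t^{\epsilon/2}k_te_t(y)$$
has finite mean, and $\int(\mathcal C+\rho)|u_0|<\infty$ almost surely. By \eqref{kernel},
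$$k_t\|u(t)-\bar P_t(\rho u_0)\|_{\Lq}\le k_te^{-ct}\|u_0\|_{\Lq}+t^{-\epsilon/2}\int\mathcal C|u_0|\to0.$$
Moreover,
$$k_t\|\bar P_t(\rho u_0)-M\Gamma_t(-\cdot)\|_{\Lq}\le\int\rho(y)|u_0(y)|\,k_t\|\Gamma_t(y+\cdot)-\Gamma_t\|_{\Lq}\,dy,$$
which tends to zero by Lemma~\ref{Gamma}(ii), (iii) and dominated convergence. Thus, almost surely,
\begin{equation}\label{profile}
k_t\|u(t)-M\Gamma_t(-\cdot)\|_{\Lq}\to0.
\end{equation}

Let $\alpha<2$. The deterministic kernel $\bar J(y-x)$ is continuous, satisfies \eqref{J1}--\eqref{J4}, and has $\rho=1$ and the same $\Gamma$. Applying \eqref{profile} to both $u$ and $\bar u$ gives \eqref{main}. The two-sided decay follows from Lemma~\ref{Gamma}(iii). This proves Theorem~\ref{teo}.

For $\alpha>2$, \eqref{profile} is the first claim of Theorem~\ref{gauss}. For the second, Proposition~\ref{fourier} and the Borel--Cantelli lemma show that, for each $\xi$, almost surely
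$$\qE_0e^{i\xi\cdot(X_t-vt)/\sqrt t}\to e^{-\xi\cdot\Sigma\xi/2}$$
along integer times. By Fubini's theorem, almost surely this holds for almost every $\xi$, which implies convergence in law. The displacement in a unit of time is uniformly tight by \eqref{J1}, so the convergence holds along all times.
\qed

\medskip\noindent
{\bf Proof of Corollary~\ref{cor}.}
By dominated convergence, $|z|^{n+\alpha}\bar J(z)$ tends to a positive constant. With $R=R_t$, the quantity $t\Psi(\xi/R)-i\xi\cdot m_t/R$ equals
$$\int\big(e^{i\xi\cdot z}-1-i\xi\cdot z\mathbf 1_{\{|z|<1\}}\big)R^{n+\alpha}\bar J(Rz)\,dz+O(tR^{-2}|\xi|^2).$$
This tends to $-A|\xi|^\alpha$ for some $A>0$. By \eqref{symbol} and Fourier inversion, $R^n\Gamma_t(m_t+R\,\cdot)\to G_1$ uniformly. Both are probability densities, so the convergence also holds in $L^1$, and hence in $L^q$. Now use \eqref{profile} and the fact that $G_t$ is even.
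\qed

\section{Appendix.}

\noindent
{\bf Proof of Lemma~\ref{barrier}.}
Let $0<\beta<\gamma$, $\ell\ge1$ and $g=W(\cdot/\ell)$. Put $j=2$ if $\alpha>1$ and $j=1$ otherwise, and
$$\Delta(x,z)=g(x+z)-g(x)-\mathbf 1_{\{\alpha>1\}}\,z\cdot\nabla g(x).$$
Let $m=(\ell+|x|)/2$. For $|z|\le m$, Taylor's formula gives
$$|\Delta(x,z)|\le Cg(x)(|z|/m)^j\le Cg(x)(|z|/\ell)^\beta.$$
For $|z|>m$ we use
$$\int_{|z|>m}g(x+z)|z|^{-n-\alpha}dz\le Cm^{-n-\alpha}\ell^n\le C\ell^{-\alpha}g(x),$$
together with $|\nabla g(x)|\le Cg(x)/m$. Since $\beta<\alpha$, we conclude that
$$\int\Delta(x,z)_+(1+|z|)^{-n-\alpha}dz\le C_\beta\ell^{-\beta}g(x).$$
By \eqref{J1}, Dynkin's formula and Gronwall's lemma,
$$\qE_xg(\tilde X_t-y)\le e^{C_\beta t\ell^{-\beta}}g(x-y).$$
Given $\ell\ge\max\{1,R_t\}$, apply this with $\ell'=\ell^{\gamma/\beta}$ in place of $\ell$. Then $t\le(\ell')^\beta$ and $W(\cdot/\ell)\le W(\cdot/\ell')\le(\ell'/\ell)^{n+\alpha}W(\cdot/\ell)$. It suffices to take $\beta$ close to $\gamma$.
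\qed

\medskip\noindent
{\bf Proof of \eqref{additive}.}
The differences of consecutive terms of the sequence $2^{-j}d(2^jt)$ are at most $C2^{-j(1-\beta)}(1+t)^\beta$. So the sequence has a limit, within $C'(1+t)^\beta$ of $d(t)$. This limit is additive in $t$ and locally bounded, hence linear.
\qed

\medskip\noindent
{\bf A kernel without decay.}
Let $\sigma>1/2$ and $V(x)=(1+|x|^2)^{1/2}$, and let $\varphi$ be a smooth even probability density with compact support. The kernel
$$J(x,y)=\varphi(y-x+\nabla V(x))+\varepsilon(1+|x-y|)^{-(n+2\sigma)}$$
satisfies \eqref{J1} and \eqref{J2}. The contribution of the first term to $LV(x)$ tends to $-1$ as $|x|\to\infty$, and that of the second is at most $C\varepsilon$. For small $\varepsilon$, we get $LV\le-\frac12+C\mathbf 1_B$ for some ball $B$. Dynkin's formula shows that the solution with $u_0=\mathbf 1_B$ satisfies
$$C\int_0^tu(s,x)\,ds\ge\frac t2-V(x)\quad\mbox{for all }x\mbox{ and }t.$$
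Therefore $u(t)$ does not tend to zero in any $\Lq$.

\end{document}
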